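\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Damped cyclic shifts generate a normalized orbit frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishtal and Pfander \cite{KP} disproved Conjecture 3 of \cite{ACKM} by finding a bounded invertible normal operator $T$ and a vector $g$ for which
\[
  \left\{\frac{T^kg}{\|T^kg\|}:k=0,1,2,\ldots\right\}
\]
is a frame. We give a short proof of their theorem. The operator is an explicit direct sum of damped cyclic shifts, and the proof uses only the Cauchy--Schwarz inequality and the sums of two numerical series. The same computation shows that, as in \cite{KP}, an arbitrarily small normal perturbation of the operator generates a Carleson frame.
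\end{abstract}

\maketitle

\section{Introduction and results}

A sequence $\{x_k\}$ in a Hilbert space $H$ is a \emph{frame} if there are $0<A\le B<\infty$ with
\[
  A\|h\|^2\le\sum_k|\langle h,x_k\rangle|^2\le B\|h\|^2,\qquad h\in H.
\]
Dynamical sampling \cite{ACMT,ACKM} asks when the iterates of a vector under an operator form a frame. Aldroubi, Cabrelli, \c{C}akmak, Molter, and Petrosyan \cite{ACCMP} showed that in infinite dimensions the normalized iterates of a self-adjoint operator never do, and the same was conjectured for normal operators \cite[Conjecture 3]{ACKM}. Related work includes that of Philipp on Bessel orbits \cite{Philipp} and of Yu on frame-normalizable sequences \cite{Yu}.

The first counterexample is due to Krishtal and Pfander \cite{KP}. Their operator is a direct sum of finite blocks, tuned so that the blocks dominate the normalized orbit one after another. They obtain the lower frame bound from a subsequence close to an orthonormal basis, and the upper bound from separate tail estimates and a Schur test.

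Two further constructions occur within more general results of Tian. In \cite{Tian1}, where the possible essential spectra are determined, the problem is translated into one about reproducing kernels. A packing estimate in the hyperbolic metric then shows that the normalized kernels $(1-|w|^2)^{3/2}(1-z\overline w)^{-3}$ at well separated points $w$ form a Riesz sequence. In \cite{Tian2}, where the moduli of the eigenvalues are prescribed, the tools are matrix scaling and a selection theorem of Kadison--Singer type.

We give an elementary proof of the existence theorem.

\begin{theorem}[{\cite[Theorem 1]{KP}}]\label{thm:main}
There are a bounded invertible normal operator $T$ on $\ell^2(\mathbb N)$ and a vector $g\in\ell^2(\mathbb N)$ whose normalized orbit
\[
  \left\{\frac{T^kg}{\|T^kg\|}:k=0,1,2,\ldots\right\}
\]
is a frame for $\ell^2(\mathbb N)$.
\end{theorem}

Two ingredients appear in the earlier work. Up to a discrete Fourier transform, our unitary blocks are those of \cite{KP}, although the damping factors and the weights in $g$ are different. Working with a fixed polynomial weight in place of $\|T^kg\|^{-2}$ corresponds to the use of a fixed kernel in \cite{Tian1}. Our weight $k+1$ belongs to the Bergman kernel $(1-z\overline w)^{-2}$, whose interpolation theory is classical \cite{Rochberg,Seip}; a Gram matrix estimate for this kernel on concentric circles is proved, for another purpose, in \cite{CCFH}. No result from these papers is used in the proof.

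The simplification comes from not diagonalizing $T$. Each block then contributes a damped periodic sequence to the frame coefficients. One application of the Cauchy--Schwarz inequality controls the interaction of two entire blocks, and both frame bounds follow together. To return to the normalized orbit, we need to inspect only one coordinate of $T^kg$.

Section~\ref{sec:construction} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:carleson} is a supplement, which shows that the perturbation result \cite[Theorem 2]{KP} also holds for our example.

\section{Construction of the frame orbit}\label{sec:construction}

The plan is to show that the vectors
\[
  y_k=\sqrt{k+1}\;T^kg,\qquad k\ge0,
\]
form a frame and that their norms are bounded away from zero. Such a frame remains a frame when it is normalized. The $m$-th block of $y_k$ will have squared norm about $t4^{-t}$, where $t=(k+1)/N_m$ and $N_m$ is the dimension of the block. Different blocks therefore act on different time scales, which makes their contributions almost orthogonal. Table~\ref{tab:notation} collects the notation.

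\begin{table}[ht]
\caption{Notation for the construction.}\label{tab:notation}
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Definition & Role\\
\midrule
$Q$ & $100$ & Separates the time scales.\\
$N_m$ & $Q^{2m}$ & Dimension and period of block $m$.\\
$U_m$ & $U_me_{m,j}=e_{m,j+1}$ & Cyclic shift of block $m$.\\
$r_m$ & $2^{-1/N_m}$ & Damping that halves block $m$ in one period.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The operator and the generating vector}\label{subsec:def}

For $m\ge1$, let $H_m=\mathbb C^{N_m}$ with standard basis $\{e_{m,j}\}$, where the index $j$ is read modulo $N_m$. Define
\[
  H=\bigoplus_{m=1}^\infty H_m\cong\ell^2(\mathbb N),\qquad
  T=\bigoplus_{m=1}^\infty r_mU_m,\qquad
  g=\bigoplus_{m=1}^\infty N_m^{-1/2}e_{m,0}.
\]
Each $U_m$ is unitary and $\frac12\le r_m<1$, so $T$ is bounded, invertible, and normal. Also $g\in H$, because $\sum_m N_m^{-1}<\infty$. The weighted orbit is
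\begin{equation}\label{eq:orbit}
  y_k=\bigoplus_{m=1}^\infty\sqrt{\frac{k+1}{N_m}}\;r_m^k\,e_{m,k}.
\end{equation}
For $h=\bigoplus_m h_m\in H$, write $h_m(k)=\langle h_m,e_{m,k}\rangle$, which is $N_m$-periodic in $k$. Then
\begin{equation}\label{eq:coeff}
  \langle h,y_k\rangle=\sum_{m=1}^\infty F_m(k),
  \qquad\text{where}\quad
  F_m(k)=\sqrt{\frac{k+1}{N_m}}\;r_m^k\,h_m(k).
\end{equation}

\subsection{Almost orthogonality of the blocks}

\begin{lemma}\label{lem:blocks}
The sequences $F_m$ belong to $\ell^2(\mathbb N_0)$, and for all $m\le n$,
\begin{equation}\label{eq:blocks}
  \|F_m\|^2\ge\tfrac1{16}\|h_m\|^2
  \qquad\text{and}\qquad
  |\langle F_m,F_n\rangle|\le3Q^{m-n}\|h_m\|\,\|h_n\|.
\end{equation}
\end{lemma}

\begin{proof}
On the period $qN_m\le k<(q+1)N_m$, where $q=0,1,2,\ldots$, the numbers $|h_m(k)|^2$ add up to $\|h_m\|^2$, and
\[
  q\le\frac{k+1}{N_m}\le q+1,\qquad 4^{-q-1}\le r_m^{2k}\le4^{-q}.
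\]
The period $q=1$ alone gives the first inequality. Summing over all periods gives, for every $m$ and for $s\in\{0,2\}$,
\begin{equation}\label{eq:moment}
  \sum_{k=0}^\infty\Bigl(\frac{k+1}{N_m}\Bigr)^{s}r_m^{2k}|h_m(k)|^2
  \le\sum_{q=0}^\infty\frac{(q+1)^2}{4^q}\,\|h_m\|^2
  =\frac{80}{27}\|h_m\|^2\le3\|h_m\|^2.
\end{equation}
Now move the whole weight $k+1$ onto the smaller block. Since $\sqrt{N_m/N_n}=Q^{m-n}$,
\[
  \sum_{k=0}^\infty|F_m(k)F_n(k)|
  =Q^{m-n}\sum_{k=0}^\infty\Bigl(\frac{k+1}{N_m}\,r_m^k|h_m(k)|\Bigr)\Bigl(r_n^k|h_n(k)|\Bigr)
  \le3Q^{m-n}\|h_m\|\,\|h_n\|
\]
by the Cauchy--Schwarz inequality and \eqref{eq:moment}, with $s=2$ for block $m$ and $s=0$ for block $n$. The case $m=n$ shows that $F_m\in\ell^2(\mathbb N_0)$.
\end{proof}

\subsection{The frame bounds for the weighted orbit}\label{subsec:bounds}

Suppose that $h$ has finitely many nonzero blocks. By \eqref{eq:coeff},
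\[
  \sum_{k=0}^\infty|\langle h,y_k\rangle|^2
  =\sum_m\|F_m\|^2+2\operatorname{Re}\sum_{m<n}\langle F_m,F_n\rangle.
\]
By \eqref{eq:blocks}, the first term on the right lies between $\frac1{16}\|h\|^2$ and $3\|h\|^2$, and the second has absolute value at most
\[
  6\sum_{d=1}^\infty Q^{-d}\sum_m\|h_m\|\,\|h_{m+d}\|
  \le\frac6{Q-1}\|h\|^2=\frac2{33}\|h\|^2.
\]
Since $\frac1{16}-\frac2{33}=\frac1{528}$, we obtain
\begin{equation}\label{eq:frame}
  \frac1{528}\|h\|^2\le\sum_{k=0}^\infty|\langle h,y_k\rangle|^2\le4\|h\|^2.
\end{equation}
By density, the upper bound holds for every finite partial sum and every $h\in H$. Hence $h\mapsto(\langle h,y_k\rangle)_k$ is a bounded map from $H$ to $\ell^2(\mathbb N_0)$, and \eqref{eq:frame} extends to all of $H$ by continuity.

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Fix $k\ge0$, and let $m\ge1$ be the least index with $k<N_m$. Then $N_m\le Q^2(k+1)$ and $r_m^{2k}\ge\frac14$, so the $m$-th block of \eqref{eq:orbit} gives $\|y_k\|^2\ge1/(4Q^2)$. Taking $h=y_k$ in \eqref{eq:frame} gives $\|y_k\|^4\le4\|y_k\|^2$. Thus
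\[
  \frac1{4Q^2}\le\|y_k\|^2\le4,\qquad k\ge0.
\]
The normalized orbit is $x_k=T^kg/\|T^kg\|=y_k/\|y_k\|$. Dividing the $k$-th term of \eqref{eq:frame} by $\|y_k\|^2$ yields
\[
  \frac1{2112}\|h\|^2\le\sum_{k=0}^\infty|\langle h,x_k\rangle|^2\le16Q^2\|h\|^2,
  \qquad h\in H.
\]
This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The constants were chosen for ease of checking, and the frame bounds in \cite{KP} are numerically better. The orbit remains a frame when its first $K$ vectors are deleted. Indeed, $T^K$ is bounded and invertible, so $\{T^Kx_k\}_{k\ge0}$ is a frame with norms bounded above and away from zero. Its normalization is $\{x_k\}_{k\ge K}$.
\end{remark}

\section{Perturbation to a Carleson frame}\label{sec:carleson}

We use the terminology of \cite{CHPS,KP}.

\begin{definition}
Let $Su_j=z_ju_j$ for an orthonormal basis $\{u_j\}_{j\ge1}$ and distinct numbers $z_j$ with $|z_j|<1$. The orbit $\{S^k\varphi\}_{k\ge0}$ is a \emph{Carleson frame} if
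\[
  \inf_i\prod_{j\ne i}\left|\frac{z_i-z_j}{1-\overline{z_i}z_j}\right|>0
\]
and the ratios $|\langle\varphi,u_j\rangle|^2/(1-|z_j|^2)$ are bounded above and away from zero.
\end{definition}

By \cite[Theorem 3.16]{ACMT}, an orbit of such an operator $S$ is a frame if and only if it is a Carleson frame. We prove the frame inequalities directly and use this equivalence only to identify the result as a Carleson frame.

\begin{theorem}\label{thm:carleson}
Let $T$ and $g$ be as in Section~\ref{subsec:def}, and let $\varepsilon>0$. There is a bounded normal operator $S$, diagonal in the same orthonormal basis as $T$, such that $\|S-T\|<\varepsilon$ and $\{S^kg\}_{k\ge0}$ is a Carleson frame for $H$.
\end{theorem}

\begin{proof}
Choose $M\ge1$ with $1-r_M<\varepsilon$, and put
\[
  S=\bigoplus_{m=1}^\infty\rho_mU_m,\qquad
  \rho_m=\begin{cases}r_m,&m\le M,\\ 2^{-1/N_m^2},&m>M.\end{cases}
\]
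Then $\|S-T\|\le1-r_M<\varepsilon$. The Fourier bases of the blocks diagonalize both $S$ and $T$, and no coordinate of $g$ in this basis vanishes. The eigenvalues $\rho_me^{2\pi ij/N_m}$, $0\le j<N_m$, of $S$ are distinct, because $\rho_1<\rho_2<\cdots<1$. Write $H=H'\oplus H''$ and $g=g'\oplus g''$, where $H'$ consists of the first $M$ blocks.

For $h\in H''$ we have $\langle h,S^kg\rangle=\sum_{m>M}G_m(k)$, where $G_m(k)=N_m^{-1/2}\rho_m^kh_m(k)$. The times $k<N_m^2$ cover $N_m$ periods on which $\rho_m^{2k}\ge\frac14$, so $\|G_m\|^2\ge\frac14\|h_m\|^2$. For $M<m\le n$, summing over periods gives
\[
  \sum_{k=0}^\infty\rho_m^k|h_n(k)|^2
  \le\frac{\|h_n\|^2}{1-\rho_m^{N_n}}
  \le\frac{\|h_n\|^2}{1-2^{-1/N_m}}
  \le2N_m\|h_n\|^2,
\]
since $1-2^{-x}\ge x/2$ on $[0,1]$. By the Cauchy--Schwarz inequality,
\[
  \sum_{k=0}^\infty|G_m(k)G_n(k)|
  \le\frac1{\sqrt{N_mN_n}}\sum_{k=0}^\infty\rho_m^k|h_m(k)|\,|h_n(k)|
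  \le2Q^{m-n}\|h_m\|\,\|h_n\|.
\]
Thus the $G_m$ satisfy \eqref{eq:blocks}, and the computation of Section~\ref{subsec:bounds} shows that $\{S^kg''\}_{k\ge0}$ is a frame for $H''$.

It remains to include the first $M$ blocks. Since $\|S|_{H'}\|<1$, the map $Ch=(\langle h,S^kg\rangle)_k$ is bounded from all of $H$ to $\ell^2(\mathbb N_0)$. It is bounded below on $H''$, which has finite codimension, so its range is closed. It therefore suffices to show that $C$ is injective, that is, that the closed span $V$ of the orbit equals $H$.

Let $p(z)=\prod_{m\le M}(z^{N_m}-\frac12)$. Then $p(S)$ vanishes on $H'$. It is invertible on $H''$, because the zeros of $p$ have modulus at most $\rho_M<\rho_{M+1}$. Hence the vectors $p(S)S^kg=p(S)S^kg''\in V$ span a dense subspace of $H''$, and $H''\subset V$. Consequently $V$ contains every $S^kg'$. These vectors span $H'$ by the Vandermonde determinant, so $V=H$.
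\end{proof}

\section{Acknowledgments}

The statements of both theorems and the block structure of the example are due to Krishtal and Pfander \cite{KP}. So is the idea of changing the radii of all but finitely many blocks in Theorem~\ref{thm:carleson}. The closest precedent for the polynomial weight is Tian's work \cite{Tian1}. The summation in Section~\ref{subsec:bounds} is the standard almost-orthogonality argument of harmonic analysis.

\end{document}
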